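\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}

\title{The Stone--Weierstrass theorem for topological fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernoff, Rasala and Waterhouse proved in 1968 that the Stone--Weierstrass theorem holds for every field topologized by an absolute value or a Krull valuation, except for the complex numbers. We answer the question of whether this is the only exception among all topological fields.

We first show that every infinite field has a metrizable field topology for which the theorem fails, and that there are complete examples in every characteristic. We then turn to fields with a nonarchimedean norm which is only assumed to be submultiplicative, and prove that the theorem holds for all such fields which are complete.

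Our main theorem (Theorem \ref{ThmMain}) shows that completeness cannot be omitted here, although it plays no role for nonarchimedean absolute values. In every characteristic, we construct a normed field containing a Cantor set on which no nonconstant characteristic function is a limit of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a topological field; that is, a commutative field with a Hausdorff ring topology for which inversion is continuous. If $X$ is a compact Hausdorff space, let $C(X,K)$ be the algebra of continuous functions from $X$ to $K$, with the topology of uniform convergence. We say that {\it the Stone--Weierstrass theorem holds for $K$} if, for every such $X$, every subalgebra of $C(X,K)$ which contains the constants and separates points is dense. This implies that the polynomial functions are dense in $C(S,K)$ for every compact subset $S$ of $K$.

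The theorem holds for $\RR$ and fails for $\CC$. Dieudonn\'e \cite{D} proved it for the $p$-adic numbers, and Kaplansky \cite{Ka} for fields with a nonarchimedean absolute value. Related results are in Mahler \cite{Ma} and Cantor \cite{Ca}. Chernoff, Rasala and Waterhouse formulated the statement for an arbitrary topological field, and proved the following.

\begin{Theorem}\label{ThmCRW}(\cite{CRW}) Suppose that the topology of $K$ is defined by an absolute value or by a Krull valuation. Then the Stone--Weierstrass theorem holds for $K$, unless $K$ is the topological field $\CC$.
\end{Theorem}

There are many other field topologies (see \cite{Ki}, \cite{P} and the survey \cite{W}). So Theorem \ref{ThmCRW} leaves open the following question.

\begin{Question}\label{Q1} Is $\CC$ the only topological field for which the Stone--Weierstrass theorem fails?
\end{Question}

We know of no other exception in the literature. The failure for $\CC$ comes from the maximum principle on a compact disc, and so one might expect a positive answer, at least for totally disconnected fields. However, in Section \ref{SecSeq} we prove the following.

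\begin{Theorem}\label{ThmSeq} Suppose that $K$ is an infinite field. Then there exist a metrizable field topology on $K$ and a compact set $S\subset K$, consisting of a convergent sequence and its limit, such that the polynomial functions are not dense in $C(S,K)$.

If $K$ has infinite transcendence degree over its prime field, then we can further arrange that the completion $L$ of $K$ is a topological field, and that the polynomial functions over $L$ are not dense in $C(S,L)$.
\end{Theorem}

Thus the finite fields are the only fields for which the Stone--Weierstrass theorem holds in every field topology. In particular, there are counterexamples on $\QQ$ and on the algebraic closure of a finite field. Nor is it enough to assume that the field is complete and metrizable.

To obtain a positive result we stay closer to the hypothesis of Kaplansky's theorem. By a {\it normed field} we will mean a field with an ultrametric norm which satisfies $\|xy\|\le\|x\|\,\|y\|$, in place of the equality required of an absolute value.

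\begin{Question}\label{Q2} Does the Stone--Weierstrass theorem hold for normed fields?
\end{Question}

A complete normed field is called a Banach field. Examples of Banach fields whose topology is not defined by an absolute value are given in Section 2 of \cite{Ke}. In Section \ref{SecBanach} we give a positive answer to Question \ref{Q2} for Banach fields.

\begin{Theorem}\label{ThmBanach} Suppose that $K$ is a normed field which is complete, or which contains a nondiscrete complete subfield. Then the Stone--Weierstrass theorem holds for $K$.
\end{Theorem}

The completion of a normed field need not be a field, so Question \ref{Q2} does not reduce to this case. Our main theorem, which is proved in Section \ref{SecMain}, shows that the answer in general is negative.

\begin{Theorem}\label{ThmMain} Suppose that $k$ is a countable field with a nontrivial nonarchimedean absolute value. Then there exist a purely transcendental extension $K$ of $k$, a power multiplicative norm on $K$ which extends the absolute value of $k$, and a subset $S$ of $K$ which is homeomorphic to the Cantor set, such that
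$$
\sup_{s\in S}\|p(s)-\chi(s)\|\ge 1
$$
for every polynomial $p\in K[Z]$ and every nonconstant continuous function $\chi:S\rightarrow\{0,1\}$.
\end{Theorem}

The obstruction is again a maximum principle. We will obtain the theorem from the following proposition, which says that the polynomial hull of $S$ contains a disc.

\begin{Proposition}\label{PropHull} For the field $K$ and the set $S$ constructed in Section \ref{SecMain}, there is a $k$-embedding $\psi$ of $K$ into the completion $\hat k$ such that $|\psi(x)|\le\|x\|$ for $x\in K$, $|\psi(s)|\le e^{-2}$ for $s\in S$, and the following holds. If $p=\sum p_jZ^j\in K[Z]$ satisfies $\|p(s)\|\le 1$ for all $s\in S$, then $|\psi(p_j)|\le e^j$ for all $j$.
\end{Proposition}

The topologies of Theorem \ref{ThmSeq} are built by induction from sufficiently general elements. This method of constructing topologies is due to Hinrichs \cite{H}, Kiltinen \cite{Ki} and Podewski \cite{P}. We combine it with a bound for the degree of an interpolating polynomial (Lemma \ref{LemmaDeg}). In proving Theorem \ref{ThmBanach} we reduce to Kaplansky's theorem at each point of the Berkovich spectrum. For this we use products $\prod(f-a)$, with completeness supplying a bound for the $(f-a)^{-1}$. Kedlaya uses such products for a different purpose in Section 3 of \cite{Ke}.

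In Theorem \ref{ThmMain}, the norm is the supremum of a family of absolute values, parametrized by a tower of discs. From each disc we remove small neighborhoods of the zeros of countably many polynomials, while retaining a maximum principle. This is analogous to Stolzenberg's construction \cite{St} of a complex hull with no analytic structure. The main difficulty is that $K$ must be a field, so that the uncountably many polynomials in the points of $S$ must each be bounded away from zero. To achieve this we make parts of $S$ very small near the zeros of these polynomials. We then show that, at each zero, enough of $S$ is unaffected for the maximum principle to survive.

\section{Notation}\label{SecNot}

A decreasing sequence of subsets $U_1\supset U_2\supset\cdots$ of a field $K$ is a basis of neighborhoods of $0$ for a metrizable field topology if $\bigcap U_n=\{0\}$, $-1\notin U_1$, and for all $n$,
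\begin{equation}\label{eqTop}
\begin{array}{l}
a-b,\ ab,\ a/(1+a)\in U_n\mbox{ for all }a,b\in U_{n+1},\\
\mbox{for each $c\in K$ there exists $n'$ such that $cU_{n'}\subset U_n$.}
\end{array}
\end{equation}

From now on, all absolute values are nonarchimedean. A norm on a ring is a nonnegative real function which vanishes only at $0$ and satisfies $\|1\|=1$, $\|x-y\|\le\max\{\|x\|,\|y\|\}$ and $\|xy\|\le\|x\|\,\|y\|$. It is power multiplicative if $\|x^n\|=\|x\|^n$ for $n\ge1$. A normed field is a topological field, since if $\|x\|<1$, then $y=(1+x)^{-1}$ satisfies $y=1-xy$, so that $\|y\|\le 1$ and $\|y-1\|\le\|x\|$.

Suppose that $A$ is a complete normed commutative ring. Its spectrum $\mathcal M(A)$ is the set of multiplicative seminorms $x\mapsto|x|_\alpha$ which are bounded by the norm, with the topology of pointwise convergence. It is a nonempty compact Hausdorff space, and
\begin{equation}\label{eqSp}
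\lim_{n\rightarrow\infty}\|x^n\|^{1/n}=\max_{\alpha\in\mathcal M(A)}|x|_\alpha
\end{equation}
(Theorems 1.2.1 and 1.3.1 \cite{Be}). We will use the Shilov idempotent theorem in the following form (Proposition 2.6.4 \cite{KL}). If $A$ has a topologically nilpotent unit and $V\subset\mathcal M(A)$ is open and closed, then $A$ has an idempotent whose absolute value is $1$ on $V$ and $0$ outside $V$.

Suppose that $\Omega$ is a field with an absolute value, $a\in\Omega$ and $\rho>0$. For $q=\sum q_j(Z-a)^j\in\Omega[Z]$ we write
$$
|q|_{a,\rho}=\max_j|q_j|\rho^j.
$$
This Gauss norm does not change if $a$ is replaced with $b$ such that $|b-a|\le\rho$. If $b,b'$ are two such points, then
\begin{equation}\label{eqLip}
|q(b)-q(b')|\le|q|_{a,\rho}\,|b-b'|/\rho.
\end{equation}
The same inequality holds on a polydisc of radii $\rho_i$, with $\max_i|b_i-b_i'|/\rho_i$ in place of $|b-b'|/\rho$.

We call $\Omega$ {\it full} if it is complete and algebraically closed, with value group $\RR_{>0}$. Every field with an absolute value has a full extension. A disc over a full field $\Omega$ will be a disc in the sense of Berkovich, so its points are multiplicative seminorms $|\cdot|_t$ on $\Omega[T]$. Closed discs are compact. The {\it boundary point} of the open or closed disc with center $a$ and radius $\rho$ is $|\cdot|_{a,\rho}$.

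\section{Approximation on a convergent sequence}\label{SecSeq}

In this section we prove Theorem \ref{ThmSeq}. Let $F$ be a field and $X$ be a finite set of indeterminates. If $x=a/b\in F(X)$ with $a,b$ relatively prime polynomials, define $h(x)=\max\{\deg a,\deg b\}$, with $h(0)=0$. We have that $h(x\pm y)$ and $h(xy)$ are at most $h(x)+h(y)$, and that $h(1/x)$ and $h(x/(1+x))$ are at most $h(x)$. Let $\mathcal O=F[X]_{(X)}$, which is a local ring with residue field $F$.

\begin{Lemma}\label{LemmaDeg} Suppose that $q\in F(X)[Z]$ satisfies $2\deg q+2\le|X|$, and $h(q(x))\le\delta$ for all $x\in X$. Then $\deg q\le3\delta$. If further $q(s)\in\mathcal O$ for more than $3\delta$ elements $s$ of $F$, then $q\in\mathcal O[Z]$.
\end{Lemma}

\begin{proof} We may assume that $q\ne0$. Let $X=\{x_1,\ldots,x_N\}$ and $D=\deg q$. Let $c$ be the leading coefficient of $q$, and $b_i$ be the denominator of $q(x_i)$. For every set $I$ of $D+1$ indices,
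\begin{equation}\label{eqLag}
c=\sum_{i\in I}\frac{q(x_i)}{\prod_{j\in I\setminus\{i\}}(x_i-x_j)}.
\end{equation}
Suppose that $c$ has a pole of order $\mu>0$ along an irreducible polynomial $\pi$. After discarding one index, $\pi$ divides none of the differences $x_i-x_j$. By (\ref{eqLag}), every set of $D+1$ of the remaining indices contains an $i$ such that $\pi^\mu$ divides $b_i$. So $\pi^\mu$ divides at least $N-1-D\ge N/2$ of the $b_i$. Since $\sum\deg b_i\le N\delta$, the denominator of $c$ has degree at most $2\delta$.

The function $\deg(a/b)=\deg a-\deg b$ is the negative of a valuation of $F(X)$, so (\ref{eqLag}) gives $-2\delta\le\deg c\le\delta-D$. Thus $D\le3\delta$. The last statement follows from Lagrange interpolation.
\end{proof}

In the rest of this section, let $N_m=2^{m+3}$. For $m\ge2$ and $\delta=2^{m-1}$ we have
\begin{equation}\label{eqN}
2(3\delta)+2\le N_{m-1}.
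\end{equation}

We first prove Theorem \ref{ThmSeq} when $K$ has infinite transcendence degree. Write a transcendence basis as a disjoint union of sets $X_0,X_1,X_2,\ldots$, with $|X_m|=N_m$ for $m\ge1$. Let $K_m$ be the algebraic closure in $K$ of the subfield generated by $X_0,\ldots,X_m$, so that $K=\bigcup K_m$. Let $\mathcal O_m=K_{m-1}[X_m]_{(X_m)}\subset K_m$, and let $h_m$ be the function $h$ on $K_{m-1}(X_m)$.

Let $L$ be the set of sequences $y=(y_m)_{m\ge m_0}$, with $m_0$ depending on $y$, such that $y_{m_0}\in K_{m_0}$,
$$
\mbox{$y_m\in\mathcal O_m$ has residue $y_{m-1}$ for $m>m_0$, and }\lim_{m\rightarrow\infty}2^{-m}h_m(y_m)=0.
$$
We identify two sequences if they agree for large $m$. They then agree wherever both are defined. Under termwise operations $L$ is a ring, containing $K$ as the constant sequences. If $y_m\ne0$, then $y_{m'}$ is a unit of $\mathcal O_{m'}$ for all $m'>m$. Thus $L$ is a field.

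For $n\ge1$, let $U_n$ be the set of elements of $L$ which are represented by a sequence $(y_m)_{m\ge n}$ such that
$$
y_n=0\mbox{ and }h_m(y_m)\le2^{m-n}\mbox{ for }m>n.
$$
We set $y_m=0$ for $m<n$. The $U_n$ decrease, have intersection $\{0\}$ and do not contain $-1$. The first line of (\ref{eqTop}) follows from the inequalities for $h$. For the second line, take $n'>n$ so large that $c_{n'}$ is defined and $h_m(c_m)\le2^{m-n-1}$ for $m>n'$. So $L$ is a metrizable topological field. Similarly, $c-c_{n'}\in U_n$, so $K$ is dense in $L$.

To see that $L$ is complete, it suffices to sum a series $\sum u^{(j)}$ with $u^{(j)}\in U_j$. The sums $y_m=\sum_ju^{(j)}_m$ are finite, and
$$
h_m\Big(\sum_{j>n}u_m^{(j)}\Big)\le\sum_{j>n}2^{m-j}=2^{m-n}
$$
for all $n$. Thus $2^{-m}h_m(y_m)\rightarrow0$, so $y=(y_m)\in L$, and $y-\sum_{j\le n}u^{(j)}\in U_n$.

Since $X_m\subset U_{m-1}$ for $m\ge2$, the set $S=\{0\}\cup X_1\cup X_2\cup\cdots$ is a convergent sequence with its limit. Let $\phi\in C(S,K)$ be the characteristic function of one point of $X_1$. Suppose that $p\in L[Z]$ is such that $u^s=p(s)-\phi(s)\in U_1$ for all $s\in S$. We claim that for every $m\ge1$ there exists $q\in K_m[Z]$ such that
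\begin{equation}\label{eqDesc}
2\deg q+2\le N_m\mbox{ and }q(s)=\phi(s)+u^s_m\mbox{ for }s\in X_1\cup\cdots\cup X_m.
\end{equation}
For large $m$, we obtain $q$ by taking the $m$-th terms of the coefficients of $p$. Suppose that (\ref{eqDesc}) holds for some $m\ge2$. The values of $q$ in (\ref{eqDesc}) lie in $\mathcal O_m$, so $q\in K_{m-1}(X_m)[Z]$ by interpolation. By Lemma \ref{LemmaDeg}, with $\delta=2^{m-1}$, and (\ref{eqN}), we have that $q\in\mathcal O_m[Z]$, and its residue satisfies (\ref{eqDesc}) for $m-1$. This proves the claim.

Taking $m=1$, we obtain a polynomial of degree at most $7$ which agrees with $\phi$ on $X_1$. It is nonzero and has $15$ roots, which is impossible. So $\phi$ is not a limit of polynomials over $L$, and the theorem follows in this case.

We remark that $L$ is never algebraically closed, even if $K$ is. Indeed, if $x_i\in X_i$, then the sequence $y_m=1+x_1+\cdots+x_m$ is not a square in $L$, as $y_m$ is not a square in $\mathcal O_m$.

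\vskip .1truein
We now prove Theorem \ref{ThmSeq} in the remaining case, in which $K$ is countably infinite. Let $c_1,c_2,\ldots$ be the nonzero elements of $K$. If $A$ is a subset of an extension field of $K$ with $0\in A$ and $-1\notin A$, let
$$
\Gamma_n(A)=\{a-b,\ ab,\ a/(1+a),\ c_ia\mid a,b\in A,\ i\le n\}\supset A.
$$
We will choose disjoint subsets $S_1,S_2,\ldots$ of $K\setminus\{0\}$, with $|S_m|=N_m$, so that the finite sets
\begin{equation}\label{eqW}
W^m_m=\{0\},\quad W_n^m=\Gamma_n(W^m_{n+1})\cup S_{n+1}\mbox{ for }1\le n<m
\end{equation}
satisfy
\begin{equation}\label{eqAvoid}
-1,c_1,\ldots,c_n\notin W_n^m.
\end{equation}
Choose $S_1$ arbitrarily, and let $\phi$ be the characteristic function of one of its points.

Suppose that $S_1,\ldots,S_{m-1}$ have been chosen. Let $X$ be a set of $N_m$ indeterminates and $\mathcal O=K[X]_{(X)}$. Define $\tilde W_n^m$ by (\ref{eqW}), with $X$ in place of $S_m$. By descending induction on $n<m$, the set $\tilde W^m_n$ is contained in $\mathcal O$, its residues lie in $W_n^{m-1}$, and $h\le2^{m-n}$ on it. In particular, it contains none of $-1,c_1,\ldots,c_n$.

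For each subset $\Sigma$ of $S_1\cup\cdots\cup S_{m-1}\cup X$ and each function $u:\Sigma\rightarrow\tilde W_1^m$, let $q_u\in K(X)[Z]$ be the polynomial of degree less than $|\Sigma|$ which agrees with $\phi+u$ on $\Sigma$. There are finitely many of these polynomials. Since $K$ is infinite, there is a point of $K^{N_m}$ with the following properties. Its coordinates are distinct and lie outside $\{0\}\cup S_1\cup\cdots\cup S_{m-1}$. For each $n$, the elements of $\tilde W^m_n$ are defined at this point, with values different from $-1,c_1,\ldots,c_n$. Each $q_u$ specializes at this point to a polynomial of the same degree. Let $S_m$ be the set of its coordinates. Then specialization maps $\tilde W^m_n$ onto $W^m_n$, and (\ref{eqAvoid}) holds.

The sets $W_n^m$ increase with $m$. By (\ref{eqW}) and (\ref{eqAvoid}), the sets $U_n=\bigcup_mW_n^m$ satisfy the conditions of Section \ref{SecNot}. In the resulting topology, $S=\{0\}\cup S_1\cup S_2\cup\cdots$ is a convergent sequence with its limit.

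Suppose that $p\in K[Z]$ and $p-\phi$ maps $S$ into $U_1$. Fix $M$ such that $2\deg p+2\le N_M$. We claim that for every $m\ge1$, setting $m'=\min\{m,M\}$, there exists $q\in K[Z]$ such that $2\deg q+2\le N_{m'}$ and $q-\phi$ maps $S_1\cup\cdots\cup S_{m'}$ into $W_1^m$. For large $m$ we take $q=p$.

Suppose that $q$ is given for some $m\ge2$. Let $\Sigma=S_1\cup\cdots\cup S_M$ if $m>M$, and $\Sigma=S_1\cup\cdots\cup S_{m-1}\cup X$ if $m\le M$. Lift the values of $q-\phi$ to a function $u:\Sigma\rightarrow\tilde W^m_1$. Then $q_u$ specializes to $q$, so $\deg q_u=\deg q$. If $m>M$, then $q_u\in\mathcal O[Z]$ because $\Sigma\subset K$. If $m\le M$, then $q_u\in\mathcal O[Z]$ and $2\deg q_u+2\le N_{m-1}$ by Lemma \ref{LemmaDeg} and (\ref{eqN}). In both cases the residue of $q_u$ establishes the claim for $m-1$. As $W_1^1=\{0\}$, the case $m=1$ gives the same contradiction as before. This completes the proof of Theorem \ref{ThmSeq}.

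\section{Normed fields with a complete subfield}\label{SecBanach}

In this section we prove Theorem \ref{ThmBanach}. It suffices to show that if $S\subset K$ is compact and $U$ is open and closed in $S$, then the characteristic function $\chi_U$ is a uniform limit of polynomials. Indeed, suppose that this holds and that $B\subset C(X,K)$ is a closed subalgebra which contains the constants and separates points. Balls in $K$ are open and closed, so composing elements $f$ of $B$ with characteristic functions on $f(X)$, we see that the idempotents of $B$ separate points. By compactness, $B$ contains all idempotents of $C(X,K)$. So it contains the locally constant functions, which are dense.

If $K$ is discrete, then $S$ is finite and we can interpolate. So we assume that $K$ has a nondiscrete complete subfield. Choose $\pi\ne0$ in this subfield with $\|\pi\|<1$. Then
$$
\Sigma=\Big\{\sum_{i\ge1}a_i\pi^i\ \Big|\ a_i\in\{0,1\}\Big\}
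$$
is a compact subset of $K$. Let $\hat K$ be the completion of $K$ and $M=\mathcal M(\hat K)$. Each $\alpha\in M$ restricts to an absolute value on $K$, and $|x|_\alpha\ge\|x^{-1}\|^{-1}$ for $0\ne x\in K$. Let $\mathcal L$ be the uniform closure in $C(M,\RR)$ of the $\QQ$-vector space of functions $\alpha\mapsto\frac1n\log|x|_\alpha$, where $0\ne x\in K$ and $n\ge1$.

\begin{Lemma}\label{LemmaLattice} The maximum of two elements of $\mathcal L$ is in $\mathcal L$.
\end{Lemma}

\begin{proof} It suffices to show that $\log^+|f|=\log\max\{1,|f|\}$ is in $\mathcal L$ for $f\in K$. We will show that its distance from $\mathcal L$ is at most $2\log\|\pi^{-1}\|$. Applying this to $f^m$ and dividing by $m$ then proves the lemma.

If $f\in\Sigma$, then $\log^+|f|=0$. Otherwise, $\|(f-a)^{-1}\|$ is bounded for $a\in\Sigma$ by compactness, so there exists $\delta>0$ such that $|f-a|_\alpha\ge\delta$ for all $a\in\Sigma$ and $\alpha\in M$. Let $\Sigma_n$ be the set of the $2^n$ sums with $a_i=0$ for $i>n$, and let $x_n=\prod_{a\in\Sigma_n}(f-a)$.

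If $|f|_\alpha\ge1$, then $2^{-n}\log|x_n|_\alpha=\log|f|_\alpha$. Suppose that $|f|_\alpha<1$, and let $b\in\Sigma_n$ minimize $|f-b|_\alpha$. Then $|f-a|_\alpha\ge|a-b|_\alpha$ for $a\in\Sigma_n$. For $1\le i\le n$, there are exactly $2^{n-i}$ elements $a\in\Sigma_n$ with $|a-b|_\alpha=|\pi|_\alpha^i$. Since $\sum i2^{-i}\le2$, we obtain
$$
2^{-n}\log\delta-2\log\|\pi^{-1}\|\le2^{-n}\log|x_n|_\alpha\le0.
$$
Now let $n$ go to infinity.
\end{proof}

Let $A$ be the closure of the image of $K[Z]$ in $C(S,\hat K)$, with the supremum norm. Suppose that $\zeta\in\mathcal M(A)$, and let $\alpha\in M$ be its restriction to the constants. We first observe that for $q\in K[Z]$,
\begin{equation}\label{eqGlobal}
|q|_\zeta\le\sup\{|q(s)|_\beta\mid s\in S,\ \beta\in M\}.
\end{equation}
Indeed, let $b$ be larger than the right side. By (\ref{eqSp}), each point of $S$ has a neighborhood on which $\|q(s)^n\|<b^n$ for some $n$. Taking a finite cover and a common multiple $n$ of the exponents, we have $|q|_\zeta^n\le b^n$.

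We now show that
\begin{equation}\label{eqLocal}
|q|_\zeta\le\sup_{s\in S}|q(s)|_\alpha.
\end{equation}
Fix $N\ge1$, and for $\beta\in M$ let
$$
\lambda(\beta)=\log\max\Big\{|\pi^N|_\beta,\ \sup_{s\in S}|q(s)|_\beta\Big\}.
$$
The set $q(S)$ is covered by finitely many balls of radius $\|\pi^{-N}\|^{-1}$ with centers in $q(S)$, and $\lambda$ is unchanged if we take the supremum only over these centers. So $\lambda\in\mathcal L$ by Lemma \ref{LemmaLattice}. Given $\epsilon>0$, choose $x$ and $n$ such that $\frac1n\log|x|$ is within $\epsilon$ of $\lambda$ on $M$. Applying (\ref{eqGlobal}) to $q^n/x$ gives $|q|_\zeta^n\le e^{n\epsilon}|x|_\alpha$, so that $\log|q|_\zeta\le\lambda(\alpha)+2\epsilon$. Letting $\epsilon\rightarrow0$ and $N\rightarrow\infty$, we obtain (\ref{eqLocal}).

Let $K_\alpha$ be the completion of $K$ for $|\cdot|_\alpha$. The compact set $S$ maps homeomorphically onto its image in $K_\alpha$. By Kaplansky's theorem (the nonarchimedean rank one case of Theorem \ref{ThmCRW}), $K[Z]$ is dense in $C(S,K_\alpha)$. So by (\ref{eqLocal}), $\zeta$ induces a bounded multiplicative seminorm on $C(S,K_\alpha)$. The open and closed sets $V$ with $|\chi_V|_\zeta=1$ form an ultrafilter, which converges to a point $s\in S$. We then have $|q|_\zeta=|q(s)|_\alpha$ for all $q$.

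Thus the natural continuous map $M\times S\rightarrow\mathcal M(A)$ is surjective. It is injective, since $s$ is the only point of $S$ with $|Z-s|_\zeta=0$. Hence it is a homeomorphism. By the Shilov idempotent theorem, applied to $M\times U$, there is an idempotent $\chi\in A$ such that $|\chi(s)|_\alpha=\chi_U(s)$ for all $\alpha$ and $s$. By (\ref{eqSp}), an idempotent of $\hat K$ which vanishes on $M$ is zero. Applying this to $\chi(s)$ or $1-\chi(s)$ gives $\chi=\chi_U$. So $\chi_U\in A$, proving Theorem \ref{ThmBanach}.

\section{Some estimates on discs}\label{SecDisc}

We will need two estimates. The first is for the coefficients of the Newton expansion
\begin{equation}\label{eqNewton}
q=\sum_{j\ge0}\gamma_j\prod_{i<j}(Z-x_i)
\end{equation}
of a polynomial $q$ with respect to a sequence of nodes $x_0,x_1,\ldots$, in which repetitions are allowed. Here $\gamma_j$ is the divided difference $q[x_0,\ldots,x_j]$.

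\begin{Lemma}\label{LemmaNewton} Suppose that $|q|_{x_i,\rho}\le1$ for all $i$.
\begin{enumerate}
\item[1)] We have $|\gamma_j|\le\rho^{-j}$ for all $j$.
\item[2)] If the sequence of nodes has period $N$, and $|x_i-x_{i'}|=r>\rho$ for $0\le i<i'<N$, then $|\gamma_j|\le r^{-j}(r/\rho)^{j/N}$ for all $j$.
\end{enumerate}
\end{Lemma}

\begin{proof} We prove 1) by induction on $j$. If two of $x_0,\ldots,x_j$ are at distance greater than $\rho$, we apply the recursion for divided differences to these two nodes. Otherwise, we expand $q$ in powers of $Z-x_0$. The divided difference of $(Z-x_0)^n$ is zero if $n<j$, and is the complete symmetric function of degree $n-j$ in the $x_i-x_0$ if $n\ge j$. So it has absolute value at most $\rho^{n-j}$, and 1) follows.

For 2), we use that $\gamma_j$ is the sum of the residues of $q/\prod_{i\le j}(Z-x_i)$ at the nodes. If $x$ occurs $\mu$ times among $x_0,\ldots,x_j$, then $\mu-1\le j/N$. The residue at $x$ is the coefficient of $(Z-x)^{\mu-1}$ in a function which is analytic and bounded by $r^{-(j+1-\mu)}$ on the disc $|Z-x|\le\rho$. So it has absolute value at most $r^{-j}(r/\rho)^{\mu-1}$.
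\end{proof}

The second estimate is a maximum principle. Let $\Lambda$ be a full field, and $\Delta$ be a closed disc over $\Lambda$ with boundary point $t_0$. Let $f_1,f_2,\ldots\in\Lambda[T]$ be nonzero polynomials and $a_1,a_2,\ldots$ be positive rational numbers. For $t\in\Delta$, define
\begin{equation}\label{eqU}
u(t)=\sum_{i\ge1}a_i\log\frac{|f_i|_{t_0}}{|f_i|_t}\in[0,\infty].
\end{equation}

\begin{Lemma}\label{LemmaMax} Let $\Delta'$ be the complement in $\Delta$ of finitely many open discs, whose boundary points $t_1,\ldots,t_s$ lie in $Y=\{t\in\Delta'\mid u(t)\le1\}$. Suppose that $H(t)$ is a positive rational multiple of $\log|\gamma|_t$, where $\gamma\in\Lambda[T,f_1^{-1},f_2^{-1},\ldots]$, and that $C\ge0$. Then for $t\in Y$,
$$
H(t)-Cu(t)\le\max\Big\{\max_{0\le i\le s}\big(H(t_i)-Cu(t_i)\big),\ \sup_YH-C\Big\}.
$$
\end{Lemma}

\begin{proof} By continuity we may assume that $C$ is rational. Let $u_n$ be the $n$-th partial sum of (\ref{eqU}), with $n$ so large that the poles of $\gamma$ are zeros of $f_1\cdots f_n$. Let $Y_n=\{t\in\Delta'\mid u_n(t)\le1\}$. There are a polynomial $F$ and a positive integer $m$ such that $mu_n(t)=\log(|F|_{t_0}/|F|_t)$. So $Y_n$ is the complement in $\Delta$ of finitely many disjoint open discs. The boundary point of each of these discs is one of the $t_i$, or is a point of $Y_n$ at which $u_n=1$.

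On such a set, a rational function without poles attains its largest absolute value at $t_0$ or at one of these boundary points. This is the usual maximum principle, which follows from the Mittag-Leffler decomposition (Section 2.2 of \cite{FP}). Up to an additive constant, a positive multiple of $H-Cu_n$ has the form $\log|\gamma^aF^b|$ with integers $a>0$ and $b\ge0$. So the inequality holds with $u_n$ and $Y_n$ in place of $u$ and $Y$. The compact sets $Y_n$ decrease to $Y$, so $\sup_{Y_n}H$ decreases to $\sup_YH$, and the lemma follows on letting $n$ go to infinity.
\end{proof}

\section{A Cantor set whose polynomial hull contains a disc}\label{SecMain}

In this section we prove Proposition \ref{PropHull} and Theorem \ref{ThmMain}. Since $\hat k$ is uncountable, we can choose countable fields
$$
\hat k\supset k_0\supset k_1\supset k_2\supset\cdots\supset k
$$
such that each $k_{l-1}$ has infinite transcendence degree over $k_l$.

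We will choose integers $N_l\ge2$ for $l\ge1$. They determine a tree with levels $I_0=\{\emptyset\}$ and $I_l=I_{l-1}\times\{1,\ldots,N_l\}$. If $\nu=(\theta,i)\in I_l$, we call $\nu$ a child of $\theta$ and write $\nu^-=\theta$. Let $z_\nu$, for $\nu\ne\emptyset$, be indeterminates, and let $z_\emptyset=0$. Let
$$
A_l=k_l[z_\nu\mid\nu\in I_1\cup\cdots\cup I_l],
$$
and let $E_l$ be the quotient field of $A_l$.

By induction on $l$, we will construct a number $\epsilon_l\in(0,1]$, a set $M_l$, and for each $y\in M_l$ the following data:
\begin{enumerate}
\item[a)] a full field $\Omega_y$ containing $\hat k$, and a $k_l$-embedding $x\mapsto x(y)$ of $E_l$ into $\Omega_y$, such that all $|z_\nu(y)|\le1$;
\item[b)] radii $r_\nu(y)\in(0,1]$ for $\nu\in I_l$.
\end{enumerate}
These will satisfy the condition that, for $0\ne x\in E_l$ and $\nu\in I_l$,
\begin{equation}\label{eqBdd}
\mbox{$\log|x(y)|$ and $\log r_\nu(y)$ are bounded functions of $y\in M_l$.}
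\end{equation}
For $p\in E_l[Z]$, let $p^y\in\Omega_y[Z]$ be obtained by evaluating the coefficients of $p$ at $y$. We say that $p$ is {\it $l$-bounded} if
$$
|p^y|_{z_\nu(y),\,e^{-\epsilon_l}r_\nu(y)}\le1\mbox{ for all $y\in M_l$ and $\nu\in I_l$.}
$$
We begin with a single point $M_0$, any full field containing $\hat k$, and $r_\emptyset=\epsilon_0=1$.

Suppose that level $l-1$ has been constructed, and write $\epsilon=\epsilon_{l-1}$. We first describe the part of the construction which does not depend on the parity of $l$. It involves the integer $N_l$, radii $R_\eta\in[e^{-1},1]$ for $\eta\in M_{l-1}$, and positive rational numbers $a_i$, which will be specified below.

Given $N_l$, choose $c_\nu\in k_{l-1}$ for $\nu\in I_l$ which are algebraically independent over $k_l$. After multiplying them by a small element of $k$, we may assume by (\ref{eqBdd}) that
\begin{equation}\label{eqC}
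|c_\nu|\le e^{-2}r_{\nu^-}(\eta)\mbox{ for all }\eta\in M_{l-1}.
\end{equation}
We have a $k_l$-embedding $\sigma_l:E_l\rightarrow E_{l-1}$ which fixes the variables of level less than $l$, and is given by $\sigma_l(z_\nu)=z_{\nu^-}+c_\nu$ for $\nu\in I_l$.

For $\eta\in M_{l-1}$, adjoin indeterminates $\kappa_\nu$, $\nu\in I_l$, to $\Omega_\eta$. Give the resulting field the Gauss absolute value with $|\kappa_\nu|=r_{\nu^-}(\eta)$, and let $\Lambda_\eta$ be a full extension of it. Define a homomorphism $f\mapsto f_\eta$ from $A_l$ to $\Lambda_\eta[T]$ by evaluating the variables of level less than $l$ at $\eta$, and substituting
\begin{equation}\label{eqLine}
z_\nu\mapsto z_{\nu^-}(\eta)+c_\nu+\kappa_\nu T\mbox{ for }\nu\in I_l.
\end{equation}
Then
\begin{equation}\label{eqZero}
f_\eta(0)=(\sigma_lf)(\eta).
\end{equation}
So this homomorphism extends to an embedding of $E_l$ into $\Lambda_\eta(T)$, and (\ref{eqZero}) holds for all $f\in E_l$.

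Let $\Delta_\eta$ be the disc $|T|\le R_\eta$ over $\Lambda_\eta$, with boundary point $t_0$. Let $f_1,f_2,\ldots$ be the nonzero elements of $A_l$, and let $u_\eta$ be the function (\ref{eqU}) on $\Delta_\eta$ formed from the $(f_i)_\eta$ and the $a_i$. Define
$$
M_l=\{(\eta,t)\mid\eta\in M_{l-1},\ t\in\Delta_\eta,\ u_\eta(t)\le1\}.
$$
For $y=(\eta,t)\in M_l$, let $\Omega_y$ be a full extension of the residue field of $t$, and let $f(y)$ be the value of $f_\eta$ at $t$. All $|z_\nu(y)|\le1$, and
$$
|f_i(y)|\ge e^{-1/a_i}|(f_i)_\eta|_{t_0}\ge e^{-1/a_i}|(\sigma_lf_i)(\eta)|.
$$
Thus we obtain an embedding of $E_l$ into $\Omega_y$, and (\ref{eqBdd}) holds for the nonzero elements of $E_l$.

By (\ref{eqZero}) and (\ref{eqBdd}), the ratio $|(f_i)_\eta|_{t_0}/|(f_i)_\eta(0)|$ is bounded independently of $\eta$ and $R_\eta$. If $t$ is the boundary point of a disc of radius $\delta$ in $\Delta_\eta$, then factoring into linear factors shows that $|(f_i)_\eta|_{t_0}/|(f_i)_\eta|_t\le\delta^{-\deg f_i}$. Hence, for a given $\delta$, we can choose the $a_i$ so that $u_\eta$ is as small as we like at $0$ and at all of these boundary points, uniformly in $\eta$.

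\vskip .1truein
{\it Suppose that $l$ is odd.} The purpose of this step is to decrease the radii. We take $N_l\ge4/\epsilon$ and $R_\eta=1$, and choose the $a_i$ so that $u_\eta(0)\le\epsilon/4$ for all $\eta$. We set
$$
\epsilon_l=1\mbox{ and }r_\nu(\eta,t)=e^{-1}r_{\nu^-}(\eta).
$$

{\it Suppose that $l$ is even.} The purpose of this step is to keep certain polynomials away from zero. Fix once and for all an enumeration $P_1,P_2,\ldots$ of the irreducible polynomials in the rings $k[Y_1,\ldots,Y_m]$, $m\ge1$, which involve all of the variables $Y_1,\ldots,Y_m$. Take $N_l$ larger than the number of variables of each of $P_1,\ldots,P_l$. Let $\mathcal P$ consist of one representative, up to multiplication by $k^*$, of each of the polynomials
$$
P_i(z_{\nu_1},\ldots,z_{\nu_m}),\mbox{ where $i\le l$ and $\nu_1,\ldots,\nu_m\in I_l$ are distinct.}
$$
Let $n=\sum_{P\in\mathcal P}\deg P$ and $g=\epsilon/(n+1)$. The polynomials $P_\eta$, for $P\in\mathcal P$, have at most $n$ roots altogether. So we can choose $R_\eta\in\{1,e^{-g},\ldots,e^{-ng}\}$ such that
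\begin{equation}\label{eqGap}
\mbox{no $P_\eta$ has a root $b$ with }e^{-g}R_\eta<|b|\le R_\eta.
\end{equation}
We have $e^{-g}R_\eta\ge e^{-\epsilon}\ge e^{-1}$.

\begin{Lemma}\label{LemmaSep} There exists $\delta\in(0,e^{-1}]$ such that the following holds for all $\eta\in M_{l-1}$. If $P\in\mathcal P$ and $b$ is a root of $P_\eta$ with $|b|\le1$, then $|b|>\delta$, and $|b-b'|>\delta$ for every root $b'$ of $P'_\eta$, where $P'\in\mathcal P$ and $P'\ne P$.
\end{Lemma}

\begin{proof} By (\ref{eqZero}) and (\ref{eqLip}), $|(\sigma_lP)(\eta)|\le|P_\eta|_{0,1}|b|$. This gives a uniform lower bound for $|b|$.

Regard the $\kappa_\nu$ as indeterminates over $E_{l-1}$. Let $Q,Q'\in E_{l-1}[\kappa]$ be obtained from $P,P'$ by substituting $z_{\nu^-}+c_\nu+\kappa_\nu$ for $z_\nu$. They are relatively prime, since this property is preserved by extension of the ground field and by translation. The substitution $\kappa\mapsto\kappa T$ is an automorphism of $E_{l-1}[\kappa,T,T^{-1}]$, and $Q(0)=\sigma_lP\ne0$. So $Q(\kappa T)$ and $Q'(\kappa T)$ are relatively prime in $E_{l-1}[\kappa,T]$. Hence there is a relation
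$$
BQ(\kappa T)+B'Q'(\kappa T)=d
$$
with $B,B'\in E_{l-1}[\kappa,T]$ and $0\ne d\in E_{l-1}[\kappa]$.

We may assume that $|b'|\le1$. Evaluating at $\eta$ and $T=b$, and applying (\ref{eqLip}), we obtain $|d_\eta|\le|B'_\eta P'_\eta|_{0,1}|b-b'|$. By (\ref{eqBdd}) and the definition of the Gauss absolute value, $|d_\eta|$ is bounded away from zero and $|B'_\eta P'_\eta|_{0,1}$ is bounded above. As $\mathcal P$ is finite, the lemma follows.
\end{proof}

Let $C=n\log(1/\delta)\ge1$. We choose the $a_i$ so that for all $\eta$,
\begin{equation}\label{eqSmall}
Cu_\eta(t)\le g/3
\end{equation}
when $t=0$, and when $t$ is the boundary point of a disc of radius $\delta$ in $\Delta_\eta$. We set $\epsilon_l=g/3$ and
\begin{equation}\label{eqRad}
r_\nu(\eta,t)=e^{-g/3}R_\eta\,r_{\nu^-}(\eta)\min_P\frac{|P_\eta|_t}{|P_\eta|_{t_0}}.
\end{equation}
Here the minimum is over the $P\in\mathcal P$ which involve $z_\nu$. These radii satisfy (\ref{eqBdd}). This completes the construction.

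\vskip .1truein
For both parities of $l$, the points $(\eta,0)$ and $(\eta,t_0)$ are in $M_l$. Further, for $y=(\eta,t)\in M_l$ and $\nu\in I_l$,
\begin{equation}\label{eqNest}
|z_\nu(y)-z_{\nu^-}(\eta)|\le r_{\nu^-}(\eta)\mbox{ and }r_\nu(y)\le r_{\nu^-}(\eta).
\end{equation}

\begin{Proposition}\label{PropStep} Suppose that $p\in E_l[Z]$ is $l$-bounded. Then $\sigma_lp$ is $(l-1)$-bounded.
\end{Proposition}

\begin{proof} We may assume that $p\ne0$. Fix $\eta\in M_{l-1}$ and $\theta\in I_{l-1}$, and write $r=r_\theta(\eta)$, $R=R_\eta$, $\Delta=\Delta_\eta$ and $u=u_\eta$. We regard elements of $E_l$ as rational functions of $T$ by (\ref{eqLine}). By (\ref{eqZero}), we must show that at $T=0$, the polynomial $p$ has Gauss norm at most $1$ on the disc with center $z_\theta(\eta)$ and radius $e^{-\epsilon}r$.

First suppose that $l$ is odd. Take the Newton expansion (\ref{eqNewton}) of $p$ whose nodes run periodically through the $z_\nu$, where $\nu$ is a child of $\theta$. We apply Lemma \ref{LemmaNewton} with $\rho=e^{-2}r$. At every $t\in\Delta$ with $u(t)\le1$,
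$$
\log|\gamma_j|_t\le-j\log r+2j.
$$
At $t_0$ the distinct nodes are at distance $r$ from each other, so
$$
\log|\gamma_j|_{t_0}\le-j\log r+2j/N_l.
$$
Lemma \ref{LemmaMax}, with $\Delta'=\Delta$ and the constant $2j$, now gives
$$
\log|\gamma_j(0)|\le-j\log r+2j/N_l+2ju(0)\le-j\log(e^{-\epsilon}r).
$$
By (\ref{eqC}), at $T=0$ all nodes are within $e^{-\epsilon}r$ of $z_\theta(\eta)$. So each term of the Newton expansion has Gauss norm at most $1$ on the required disc.

Now suppose that $l$ is even. For each child $\nu$ of $\theta$, write $p=\sum_j\gamma_{\nu,j}(Z-z_\nu)^j$. Let $\rho_0=e^{-2g/3}Rr$. For $t\in\Delta$ with $u(t)\le1$, let
$$
\rho(t)=\rho_0e^{-Cu(t)}\mbox{ and }G_\nu(t)=\max_j\log\big(|\gamma_{\nu,j}|_t\,\rho(t)^j\big).
$$
Thus $G_\nu(t)$ is the logarithm of the Gauss norm of $p$, at $t$, on the disc with center $z_\nu$ and radius $\rho(t)$.

Let $D_1,\ldots,D_s$ be the distinct closed discs of radius $\delta$ about the roots in $\Delta$ of the $P_\eta$, $P\in\mathcal P$. Let $b_i$ be such a root in $D_i$, and $t_i$ be the boundary point of $D_i$. Suppose that $t$ is one of $0,t_1,\ldots,t_s$. Then $|T|_t\le e^{-g}R$ by (\ref{eqGap}). So by (\ref{eqC}), (\ref{eqLine}) and (\ref{eqSmall}),
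\begin{equation}\label{eqSame}
|z_\nu-z_\theta|_t\le e^{-g}Rr\le\rho(t).
\end{equation}
At these points the disc defining $G_\nu(t)$ therefore has center $z_\theta(\eta)$, and $G(t)=G_\nu(t)$ does not depend on the child $\nu$. As $\rho(0)\ge e^{-\epsilon}r$, it suffices to prove that $G(0)\le0$.

By Lemma \ref{LemmaSep}, each $D_i$ contains roots of $P_\eta$ for exactly one $P\in\mathcal P$. Let $J_\nu$ be the set of $i$ for which this polynomial involves $z_\nu$. Let $\Delta_\nu$ be obtained from $\Delta$ by removing the open discs of radius $\delta$ about the roots in $\Delta$ of those $P_\eta$ for which $P$ involves $z_\nu$. The boundary points of the removed discs are the $t_i$ with $i\in J_\nu$. All of $0,t_1,\ldots,t_s$ lie in $\Delta_\nu$ and satisfy $u\le1$.

The minimum in (\ref{eqRad}) is $1$ at $t_0$, and is at least $\delta^n=e^{-C}$ on $\Delta_\nu$. Since $p$ is $l$-bounded, it follows that
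$$
\log|\gamma_{\nu,j}|_{t_0}\le-j\log\rho_0\mbox{ and }\log|\gamma_{\nu,j}|_t\le-j\log\rho_0+jC
$$
for $t\in\Delta_\nu$ with $u(t)\le1$. Fix a rational number $\beta>0$. For $J\subset\{1,\ldots,s\}$, let
$$
w_J(t)=\beta\sum_{i\in J}\log|T-b_i|_t,
$$
which is at most $0$ on $\Delta$. Apply Lemma \ref{LemmaMax} to $\Delta_\nu$, with $H=\log|\gamma_{\nu,j}|+w_J$ and the constant $jC$. Adding $j\log\rho_0$ and taking the maximum over $j$, we obtain
\begin{equation}\label{eqKey}
G(t)+w_J(t)\le\max\Big(\{0\}\cup\{G(t_i)+w_J(t_i)\mid i\in J_\nu\}\Big)
\end{equation}
for $t\in\{0,t_1,\ldots,t_s\}$, every $J$, and every child $\nu$ of $\theta$.

We claim that $G(t_i)\le0$ for $1\le i\le s$. Assuming that $s\ge1$, let $w=w_{\{1,\ldots,s\}}$, and choose $i$ for which $G(t_i)+w(t_i)$ is largest. The polynomial associated to $D_i$ involves fewer than $N_l$ variables, so $\theta$ has a child $\nu$ with $i\notin J_\nu$. Let $J=\{1,\ldots,s\}\setminus\{i\}$. For $i'\ne i$ we have $|T-b_i|_{t_{i'}}>\delta=|T-b_i|_{t_i}$, so that
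$$
G(t_{i'})+w_J(t_{i'})<G(t_i)+w_J(t_i).
$$
So (\ref{eqKey}), with $t=t_i$, forces $G(t_i)+w_J(t_i)\le0$. Since $w\le w_J$, our choice of $i$ gives $G(t_{i'})+w(t_{i'})\le0$ for all $i'$. Letting $\beta$ go to zero proves the claim. Now (\ref{eqKey}), with $t=0$ and $J$ empty, gives $G(0)\le0$.
\end{proof}

We now construct the field $K$. Let $M$ be the inverse limit of the sets $M_l$. It maps onto each $M_l$. For $y=(y_l)\in M$, let $\Omega_y$ be the completion of $\bigcup_l\Omega_{y_l}$, and write $x(y)=x(y_l)$ for $x\in E_l$. Let $\Theta$ be the inverse limit of the $I_l$, which is a Cantor set. For $\theta\in\Theta$, let $\theta|l$ be its image in $I_l$. The radii of level $l$ are at most $e^{-l/2}$. So by (\ref{eqNest}), the limit $s_\theta(y)=\lim_lz_{\theta|l}(y)$ exists in $\Omega_y$, and
\begin{equation}\label{eqLim}
|s_\theta(y)-z_{\theta|l}(y)|\le r_{\theta|l}(y_l)\le e^{-l/2}\mbox{ for all }l\ge0.
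\end{equation}

\begin{Lemma}\label{LemmaField} Suppose that $\theta_1,\ldots,\theta_m\in\Theta$ are distinct and $0\ne F\in k[Y_1,\ldots,Y_m]$. Then $|F(s_{\theta_1}(y),\ldots,s_{\theta_m}(y))|$ is bounded above and bounded away from zero on $M$.
\end{Lemma}

\begin{proof} The upper bound holds since all $|s_\theta(y)|\le1$. For the lower bound, after factoring $F$ and omitting variables which do not appear, we may assume that $F=P_i$ for some $i$. Choose an even $l\ge i$ such that the $\nu_j=\theta_j|l$ are distinct. After scaling, $P=F(z_{\nu_1},\ldots,z_{\nu_m})$ is in the set $\mathcal P$ of level $l$.

Write $y_l=(\eta,t)$. By the definition of the absolute value on $\Omega_\eta(\kappa)$, the number $|P_\eta|_{t_0}$ is the Gauss norm of $F$ on the polydisc with centers $z_{\nu_j^-}(\eta)+c_{\nu_j}$ and radii $R_\eta r_{\nu_j^-}(\eta)$. The points $(z_{\nu_j}(y))$ and $(s_{\theta_j}(y))$ both lie in this polydisc. By (\ref{eqLip}), (\ref{eqRad}) and (\ref{eqLim}),
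$$
|F(s_{\theta_1}(y),\ldots,s_{\theta_m}(y))-P(y_l)|\le e^{-g/3}|P(y_l)|.
$$
Thus $|F(s_{\theta_1}(y),\ldots,s_{\theta_m}(y))|=|P(y_l)|$, which is bounded away from zero by (\ref{eqBdd}).
\end{proof}

Let $K=k(s_\theta\mid\theta\in\Theta)$, where the $s_\theta$ are indeterminates. By Lemma \ref{LemmaField}, each $y\in M$ defines a $k$-embedding $x\mapsto x(y)$ of $K$ into $\Omega_y$, and
$$
\|x\|=\sup_{y\in M}|x(y)|
$$
is finite for all $x\in K$. This is a power multiplicative norm on $K$ which extends the absolute value of $k$. The injective map $\theta\mapsto s_\theta$ is continuous by (\ref{eqLim}). So its image $S$ is homeomorphic to the Cantor set.

\vskip .1truein
We now prove Proposition \ref{PropHull}. Let $y^0\in M$ be the point with $y_l^0=(y^0_{l-1},0)$ for all $l\ge1$, and let $\psi(x)=x(y^0)$. Then $|\psi(x)|\le\|x\|$. We have that $\psi(s_\theta)=\sum_{l\ge1}c_{\theta|l}$, which lies in $\hat k$ and has absolute value at most $e^{-2}$ by (\ref{eqC}). By (\ref{eqZero}),
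\begin{equation}\label{eqPsi}
x(y^0)=\sigma_1\cdots\sigma_l(x)\mbox{ for }x\in E_l.
\end{equation}

Suppose that $p\in K[Z]$ and $\|p(s)\|\le1$ for $s\in S$. The coefficients of $p$ are rational functions over $k$ of finitely many $s_\theta$. For large even $l$, let $p^{(l)}\in E_l[Z]$ be obtained by replacing each of these $s_\theta$ with $z_{\theta|l}$. By (\ref{eqLim}) and Lemma \ref{LemmaField}, the coefficients of $p^{(l)}$ converge to those of $p$, uniformly on $M$. So for large even $l$,
\begin{equation}\label{eqApprox}
|(p^{(l)})^y(s_\theta(y))|\le1\mbox{ for all $y\in M$ and $\theta\in\Theta$.}
\end{equation}

We claim that $p^{(l)}$ is then $l$-bounded. Suppose that $\eta\in M_l$ and $\nu\in I_l$, and let $q=(p^{(l)})^\eta$ and $r=r_\nu(\eta)$. Choose $y\in M$ with $y_{l+1}=(\eta,t_0)$, and $\theta\in\Theta$ with $\theta|l=\nu$. Since $l+1$ is odd, (\ref{eqC}) and (\ref{eqLine}) give
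$$
|q(z_{\theta|(l+1)}(y))|=|q|_{z_\nu(\eta),r}.
$$
Further, $|s_\theta(y)-z_{\theta|(l+1)}(y)|\le e^{-1}r$. So $|q(s_\theta(y))|=|q|_{z_\nu(\eta),r}$ by (\ref{eqLip}), and the claim follows from (\ref{eqApprox}).

By Proposition \ref{PropStep}, $\sigma_1\cdots\sigma_l(p^{(l)})$ is $0$-bounded; that is, its Gauss norm on the disc $|Z|\le e^{-1}$ is at most $1$. By (\ref{eqPsi}), these polynomials converge to $\sum\psi(p_j)Z^j$ as $l$ goes to infinity. Thus $|\psi(p_j)|\le e^j$ for all $j$, proving Proposition \ref{PropHull}.

\vskip .1truein
Finally, we prove Theorem \ref{ThmMain}. Suppose that $\chi:S\rightarrow\{0,1\}$ is continuous, that $\chi(s)=1$ and $\chi(s')=0$, and that $p\in K[Z]$ satisfies $\|p-\chi\|<1$ at every point of $S$. Then $|\psi(p(s))-\psi(p(s'))|=1$. On the other hand, $\|p\|\le1$ on $S$. So by Proposition \ref{PropHull} and (\ref{eqLip}),
$$
|\psi(p(s))-\psi(p(s'))|\le e\,|\psi(s)-\psi(s')|\le e^{-1}.
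$$
This contradiction establishes Theorem \ref{ThmMain}.

\end{document}
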